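# Growth and decay of tall DNLS breathers through inelastic multiphonon scattering

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the scattering of long phonon wave packets of small amplitude $\epsilon$ on a breather of the cubic discrete nonlinear Schrödinger chain. For breather frequencies in the window $4C(n-1)\le\Lambda<4Cn$, where $4C$ is the phonon bandwidth, the rate of growth or decay is shown to be of order $\epsilon^{4n}$ and is obtained as a sum of terms of definite sign. A single mode gives no decay at any order. In every window $n\ge2$, apart from at most finitely many values of $\Lambda$, two modes give either growth or decay at exactly this order, depending on their amplitude ratio. The results are proved for solutions of the full equation.

---

Discrete breathers, the localized time-periodic vibrations of anharmonic lattices, exist under very general conditions [1]. Their exchange of energy with the surrounding phonons is less well understood, although it decides whether they survive. In the discrete nonlinear Schrödinger (DNLS) chain, for instance, the relaxation of a breather in a thermal background slows down drastically with its height [2], an effect attributed to an adiabatic invariant [3].

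For weak perturbations, the basic mechanisms were identified by formal expansions. Johansson and Aubry [4] found that a single phonon mode makes a DNLS breather *grow* by radiating its second harmonic. Johansson [5] found that *decay* needs two modes, and that all lowest-order processes close when the breather frequency $\Lambda$ exceeds the bandwidth $4C$. Above this threshold he could conclude only that the rate is at least of sixth order in the phonon amplitude. Below it, the sign of the decay rate was settled numerically. Rumpf [6] later gave a statistical criterion for growth or erosion in a Rayleigh–Jeans bath. Rigorous work has mainly concerned stability, and the asymptotic stability theorems [7,8] require nonlinearities of higher power than the cubic one. In related radiation problems for continuous solitons, higher-order golden-rule coefficients are usually assumed to be nonzero [9].

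In this Report we determine the rate for breathers of arbitrary height. The threshold of [5] is the first of a sequence $\Lambda=4Cn$, and at each of these the order of the rate increases by four. Theorem 1 gives the growth and decay law. Theorem 2 shows that its coefficients do not vanish, so that two modes are sufficient as well as necessary for the decay of tall breathers. We use the framework of [4,5], geometric optics with boundary layers [10], and a relation of Manley–Rowe type [11].

We first fix the notation. The DNLS equation is
$$
i\dot\psi_j=-C(\Delta\psi)_j-|\psi_j|^2\psi_j,\qquad (\Delta\psi)_j=\psi_{j+1}+\psi_{j-1}-2\psi_j, \tag{1}
$$
and we scale to $C=1$. As in [5], phonons arrive symmetrically from both sides, so all sequences are even in $j$. The conserved norm is $\|\psi\|^2=\sum_j|\psi_j|^2$.

A breather is a solution $e^{i\Lambda t}\phi_j$ with $\Lambda>0$, $\phi>0$, and finite norm $\mathcal N_\phi(\Lambda)$. The linearized equation around it is
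$$
\mathcal Lu\equiv i\dot u+\Delta u-\Lambda u+2\phi^2u+\phi^2\bar u=0. \tag{2}
$$
Put $\mathcal L_0=-\Delta+\Lambda-\phi^2$ and $\mathcal L_1=-\Delta+\Lambda-3\phi^2$, and let primes on $\phi$ and $\mathcal N_\phi$ denote $\Lambda$-derivatives. We use the standard stability condition [12]:

**(S)** $\mathcal L_1$ is positive definite on the even sequences orthogonal to $\phi$.

**Lemma 1.** *(a) For $\Lambda\ge3$ there is a single-site breather, analytic in $\Lambda$, which satisfies (S).*

*(b) If (S) holds, then $\mathcal L_1$ is invertible, $\mathcal N_\phi'>0$, and solutions of (2) obey $\|u(t)\|\le{\rm const}\,(1+|t|)\|u(0)\|$.*

*Proof.* (a) Put $d=\Lambda+2\ge5$, $\delta=6/(5d)$ and $\phi_j=\phi_0f_j$. The breather equation becomes $\phi_0^2=d-2f_1$ and
$$
f_j=[f_{j-1}+f_{j+1}+(d-2f_1)f_j^3]/d,\qquad j\ge1,\quad f_0=1.
$$
The right-hand side preserves the set $0\le f_j\le\delta^j$, since $\delta^{-1}+\delta+d\delta^2\le d$. It is a contraction there in the sup norm, since $2+3d\delta^2+2\delta^3<d$. The fixed point is positive and analytic in $d$.

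If $U\perp\phi$, then $U_0^2\le2\delta^2(1-\delta^2)^{-1}\|U\|^2$. Hence
$$
3\sum_j\phi_j^2U_j^2\le3d\delta^2\Big(1+\frac2{1-\delta^2}\Big)\|U\|^2\le2.7\|U\|^2,
$$
which gives (S).

(b) Since $\langle\phi,\mathcal L_1\phi\rangle<0$, the min-max principle shows that $\mathcal L_1$ has one negative eigenvalue and is invertible. The vector $\phi'=-\mathcal L_1^{-1}\phi$ is $\mathcal L_1$-orthogonal to $\phi^\perp$, so it is a negative direction. Thus $\mathcal N_\phi'=-2\langle\phi',\mathcal L_1\phi'\rangle>0$.

For $u=U+iW$, Eq. (2) conserves $\langle\phi,U\rangle$ and $\langle U,\mathcal L_1U\rangle+\langle W,\mathcal L_0W\rangle$. Subtracting a multiple of the solution $\phi'+it\phi$, we may take $U\perp\phi$. As $\mathcal L_0\phi=0$ and $\mathcal L_0\ge\mathcal L_1$, the second invariant bounds $U$ and the part of $W$ orthogonal to $\phi$. The remaining component grows at most linearly. ∎

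For $\Lambda<3$ we assume (S). Write $c(z)=z+z^{-1}$, and define $\rho\in(0,1)$ by $c(\rho)=\Lambda+2$. The operator $-\Delta+c(z)-2$ has the Green function $z^{|j|}/(z^{-1}-z)$ for $|z|<1$. With $z=\rho$ this gives the usual tail $\phi_j=\phi_\infty\rho^{|j|}+O(\rho^{3|j|})$, where $\phi_\infty>0$.

Substituting $u=Pe^{-i\nu t}+\bar Qe^{i\nu t}$ into (2) gives $\mathcal M(\nu)(P,Q)=0$. Here $\mathcal M=\mathcal M_0-\mathcal V$, with
$$
\mathcal M_0=\begin{pmatrix}-\Delta+\Lambda-\nu&0\\0&-\Delta+\Lambda+\nu\end{pmatrix},\qquad \mathcal V=\phi^2\begin{pmatrix}2&1\\1&2\end{pmatrix}.
$$
The phonon band is $\mathcal B=(\Lambda,\Lambda+4)$. In it, $\nu=\Lambda+2-2\cos q$ with $0<q<\pi$, and the group velocity is $v=2\sin q$.

By Lemma 1, $G(\nu)=\mathcal M(\nu)^{-1}$ exists for nonreal $\nu$. The compact operator $\mathcal V^{1/2}\mathcal M_0^{-1}\mathcal V^{1/2}$ continues analytically from the upper half-plane across the real axis, except at the edges of $\pm\mathcal B$. By the analytic Fredholm theorem, $G(\nu)\equiv G(\nu+i0)$ therefore exists for real $\nu$ outside a closed countable set $\Sigma=-\Sigma$. This set contains $0$ and the band edges.

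Let $\nu\notin\Sigma$. Outside $\pm\mathcal B$, $G$ acts on bounded sequences and preserves exponential decay. For $\nu\in\mathcal B$, the scattering state with incoming part $(e^{-iq|j|},0)$ is $\Xi^\nu=(1+G\mathcal V)(2\cos qj,0)$. For exponentially decaying $f$, $Gf$ is the unique solution of $\mathcal M\Xi=f$ of the form
$$
Gf=(re^{iq|j|},0)+\text{exponentially decaying terms},\qquad r=\frac{i}{4\sin q}\sum_j\Xi^\nu_j\cdot f_j . \tag{3}
$$
The formula for $r$ follows from $G=\mathcal M_0^{-1}(1+\mathcal VG)$ and the symmetry of $G$.

Now let $M$ modes with frequencies $\omega_1,\dots,\omega_M\in\mathcal B$ be incident. A *channel* is a vector $\mathbf m\in\mathbb Z^M$, and we write
$$
\nu_{\mathbf m}=\sum_i m_i\omega_i,\qquad \langle\mathbf m\rangle=\sum_im_i,\qquad|\mathbf m|=\sum_i|m_i|.
$$
The channel is *open* if $\nu_{\mathbf m}\in\mathcal B$, and it then has a wave number $q_{\mathbf m}$ and velocity $v_{\mathbf m}$. It is *elastic* if $\langle\mathbf m\rangle=1$, and *inelastic* otherwise. Mode $i$ is the channel given by the unit vector $\mathbf e_i$.

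We call the frequencies *generic* if $\nu_{\mathbf m}\notin\Sigma\cup\{2\Lambda+4\}$ for all $\mathbf m\ne0$. This excludes a set of measure zero, and implies that different open channels have different velocities.

Throughout, $n$ is the integer with
$$
4(n-1)\le\Lambda<4n .
$$
Define the *rank* of $\mathbf m$ as the least number of frequencies in $\mathcal B$ (not necessarily among the $\omega_i$) having a signed sum equal to $\nu_{\mathbf m}$, with signs adding up to $\langle\mathbf m\rangle$. The rank is even in $\mathbf m$, subadditive, and at most $|\mathbf m|$. Open elastic channels have rank one.

**Lemma 2.** *An open inelastic channel has rank at least $2n$. If $|\mathbf m|=2n$, then $\langle\mathbf m\rangle=2$ or $0$.*

*Proof.* Consider a sum lying in $\mathcal B$, with $a$ plus signs and $b$ minus signs. If $a\ge b+2$, the sum exceeds $2\Lambda-4b$, so $4(b+1)>\Lambda$ and $b\ge n-1$. If $a\le b$, it is at most $4a$, so $4a>\Lambda$ and $a\ge n$. Thus $a+b\ge2n$, with equality only for $(a,b)=(n+1,n-1)$ or $(n,n)$. ∎

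We call an open inelastic channel with $|\mathbf m|=2n$ *leading*. Write $\mathbf k\prec\mathbf m$ if $\mathbf k\ne\mathbf m$ and each $k_i$ lies between $0$ and $m_i$, endpoints included.

If $\mathbf m$ is leading, $\mathbf k\prec\mathbf m$ and $|\mathbf k|\ge2$, then *neither $\mathbf k$ nor $-\mathbf k$ is open*. Indeed, an open inelastic one would contradict Lemma 2. An open elastic one would give $\mathbf m$ a rank at most $1+2n-|\mathbf k|<2n$.

We may therefore define $\Xi_{\mathbf k}=(P_{\mathbf k},Q_{\mathbf k})$ recursively. Start from $\Xi_0=(\phi,\phi)$, $\Xi_{\mathbf e_i}=\Xi^{\omega_i}$ and $\Xi_{-\mathbf e_i}=(\bar Q_{\mathbf e_i},\bar P_{\mathbf e_i})$, and put
$$
\Xi_{\mathbf k}=G(\nu_{\mathbf k})f_{\mathbf k},\qquad f_{\mathbf k}=\sum_{\substack{\mathbf k_1+\mathbf k_2+\mathbf k_3=\mathbf k\\ \mathbf k_1,\mathbf k_2,\mathbf k_3\prec\mathbf k}}\big(P_{\mathbf k_1}P_{\mathbf k_2}Q_{\mathbf k_3},\;Q_{\mathbf k_1}Q_{\mathbf k_2}P_{\mathbf k_3}\big). \tag{4}
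$$
By induction, all components decay exponentially except $P_{\mathbf k}$ with $\langle\mathbf k\rangle=1$ and $Q_{\mathbf k}$ with $\langle\mathbf k\rangle=-1$. Hence $f_{\mathbf m}$ decays exponentially, and (3) with $f=f_{\mathbf m}$ defines the *radiation amplitude* $r_{\mathbf m}$.

We consider the initial condition
$$
\psi_j(0)=\phi_j+\epsilon\sum_{i=1}^Mg_i(h|j|/v_i)\,e^{-iq_i|j|},\qquad h=\epsilon^\sigma,\quad0<\sigma\le\tfrac12. \tag{5}
$$
Here $g_i\in C_c^\infty(0,\infty)$, and the sets $v_i\,{\rm supp}\,g_i$ are disjoint. The packets thus start apart, and mode $i$ reaches the breather with amplitude $\epsilon g_i(ht)$. Disjointness does not restrict the overlap at the breather, since it can always be achieved by delaying all $g_i$ by the same large amount.

**Theorem 1.** *Let (S) hold, let the frequencies be generic, and let $K\ge4n$. There are constants $R,S_0$ and a frequency $\Lambda_+=\Lambda_+(\epsilon)$ such that, for each $S\ge S_0$ and $\epsilon\to0$, the solution of (1), (5) satisfies*
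$$
\psi(S/h)=e^{i\theta}\Big[\phi(\Lambda_+)+\sum_{\mathbf m}w_{\mathbf m}\Big]+O(\epsilon^K)\quad\text{in }\ell^2. \tag{6}
$$
*Here $\theta$ is real and the sum is over finitely many open channels. Each $w_{\mathbf m}$ is an outgoing packet of wave number $q_{\mathbf m}$, supported where $\big|h|j|-v_{\mathbf m}S\big|\le R$. Moreover,*
$$
\mathcal N_\phi(\Lambda_+)-\mathcal N_\phi(\Lambda)=\sum_{\mathbf m}\big(\langle\mathbf m\rangle-1\big)\|w_{\mathbf m}\|^2+O(\epsilon^K), \tag{7}
$$
$$
\Lambda_+-\Lambda=\frac{4\epsilon^{4n}}{h\,\mathcal N_\phi'}\Big[\sum_{\mathbf m\ \rm leading}\big(\langle\mathbf m\rangle-1\big)|r_{\mathbf m}|^2\sin q_{\mathbf m}\int\prod_i|g_i(s)|^{2|m_i|}ds+O(h)\Big]. \tag{8}
$$

The collision lasts a time of order $1/h$, so (8) describes a rate of order $\epsilon^{4n}$.

*Proof.* Put $s=ht$ and $\xi=hj$, and work on $j\ge0$. We seek
$$
\psi=e^{i\theta}U,\qquad U=\phi(\Lambda+\lambda)+u,\qquad\dot\theta=\Lambda+\lambda,
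$$
with formal series $u=\sum_{p\ge1}\epsilon^pu_p$ and $\lambda=\sum_{p\ge2}\epsilon^p\lambda_p(s)$, where $\lambda$ is real and $\lambda(0)=\theta(0)=0$. At order $p$,
$$
\mathcal Lu_p+i\dot\lambda_p\phi'=F_p. \tag{9}
$$
The source $F_p$ is a sum of products of at least two lower-order terms. Apart from those coming from $|u|^2u$ and $\lambda u$, each product contains an exponentially decaying coefficient and a factor $u$, $\bar u$ or $\dot\lambda$.

*The form of the expansion.* Each $u_p$ will be a formal Laurent series in $h$. Its coefficients are finite sums of *waves* and *layers*,
$$
e^{i(kj-\nu_{\mathbf m}t)}A(s,\xi)\qquad\text{and}\qquad e^{-i\nu_{\mathbf m}t}B(s,j),\qquad|\mathbf m|\le p.
$$
Here $A$ is smooth on $s,\xi\ge0$, while $B$ is smooth in $s$ and decays exponentially in $j$ with all its $s$-derivatives. A wave is *outgoing* if $\mathbf m$ is open and $k=q_{\mathbf m}$. We maintain two support properties:

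- Layers and $\dot\lambda$ have compact support in $s$. Outgoing waves are supported in strips $|\xi-v_{\mathbf m}s|\le{\rm const}$. All other waves have compact support.
- For $s$ in a fixed small interval $[0,s_0]$, only the incident waves $(\mathbf m,k)=(\mathbf e_i,-q_i)$ are present, and these are supported where $s+\xi/v_i\in{\rm supp}\,g_i$.

The source $F_p$ inherits these properties. A wave multiplied by an exponentially decaying factor becomes a series of layers when $A(s,hj)$ is Taylor expanded at $\xi=0$. A cubic product of outgoing waves in a single channel is outgoing in that channel. Any other cubic product of waves has compact support, because strips of different slopes have bounded intersection. For $s\le s_0$ the incident packets are disjoint and away from $\xi=0$, so each interacts only with itself.

*Solving for the waves.* On a wave, $i\partial_t+\Delta-\Lambda$ acts as
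$$
A\mapsto(\nu_{\mathbf m}-\Lambda-2+2\cos k)A+ih(\partial_s+2\sin k\,\partial_\xi)A+O(h^2). \tag{10}
$$
If the first coefficient is nonzero, we invert (10) algebraically, order by order in $h$. Otherwise $\mathbf m$ is open and $k=\pm q_{\mathbf m}$. We then solve transport equations, losing one power of $h$. We take zero initial data and, for outgoing waves, zero data at $\xi=0$. For $p=1$ we instead take the homogeneous solutions with initial data (5). These operations preserve smoothness and the support properties.

*Solving for the layers.* What remains of (9), including the mismatch of the Laplacian at $j=0$, is a series of layers. We remove its lowest power of $h$ repeatedly.

For $\mathbf m\ne0$, apply $G(\nu_{\mathbf m})$ to the pair of channels $\pm\mathbf m$. If neither is open, the result is a layer. If $\mathbf m$ is open, (3) also gives a term $r(s)e^{iq_{\mathbf m}j}$. We replace it by the outgoing homogeneous solution of (10) with $A(s,0)=r(s)$, so that $A=r(s-\xi/v_{\mathbf m})+O(h)$.

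For $\mathbf m=0$ and source $f$, solve
$$
-\mathcal L_1{\rm Re}\,B={\rm Re}\,f,\qquad-\mathcal L_0{\rm Im}\,B+\dot\lambda_p\phi'={\rm Im}\,f,
$$
choosing $\dot\lambda_p=2\langle\phi,{\rm Im}f\rangle/\mathcal N_\phi'$. Integration for $\lambda_p$ loses one power of $h$.

In each case the error left over is a series of layers of higher order in $h$. This completes the construction.

*Counting powers.* Give a term $\epsilon^ph^r$ the weight $p+r$. We claim that:

1. every term of $u$ and $\lambda$ has weight at least $1$;
2. a term in channel $\mathbf m$ has weight at least $\min({\rm rank}\,\mathbf m,2n)$;
3. an inelastic wave has $p\ge2n$ and weight at least $2n$.

Assume this below order $p$. The terms of $F_p$ then have weight at least $2$, and they obey (2) of this list by subadditivity. An inelastic wave in $F_p$ contains an inelastic wave as a factor, so it has $p>2n$ and weight at least $2n+1$.

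Weight is lost only in the transport equations and in the integration for $\lambda_p$, and then by one unit. For an open elastic channel, or for $\lambda$, weight $1$ is all that is claimed. For an inelastic wave, weight $2n$ remains. Finally, waves created from layers lie in open channels and lose no weight, so the third property follows for them from the second and Lemma 2. The claim is proved.

*Comparison with the true solution.* Keep the finitely many terms with $2p+r\le W$. Since $\epsilon\le h^2$, the truncated $U$ solves the equation, channel by channel, up to $O(h^W)$ in $\ell^2$ for $0\le s\le S$. It matches (5) exactly. Also, $U-\phi$ and $\lambda$ are uniformly $O(\epsilon)$.

Write the true solution as $e^{i\theta}(U+\eta)$. As long as $\|\eta\|\le\epsilon$, Lemma 1(b) and Duhamel's formula give
$$
\|\eta(t)\|\le\frac{\rm const}h\int_0^t\big(\epsilon\|\eta\|+h^W\big)\,dt',\qquad t\le S/h.
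$$
As $\epsilon/h^2\le1$, Gronwall's inequality yields $\|\eta\|=O(h^{W-2})$. Choosing $W-2\ge K/\sigma$ closes the estimate. For $s$ beyond some $S_0$, only outgoing waves remain and $\lambda$ is constant. This proves (6).

*The balance equation.* Write $U=\sum_{\mathbf m}U_{\mathbf m}e^{-i\nu_{\mathbf m}t}$, so that
$$
i\dot U_{\mathbf m}+(\nu_{\mathbf m}+\Delta-\Lambda-\lambda)U_{\mathbf m}+\sum_{\mathbf k_1+\mathbf k_2=\mathbf k_3+\mathbf m}U_{\mathbf k_1}U_{\mathbf k_2}\bar U_{\mathbf k_3}=O(h^W).
$$
Multiply by $(\langle\mathbf m\rangle-1)\bar U_{\mathbf m}$, sum over $j$ and $\mathbf m$, and take the imaginary part. After symmetrization, the quartic term carries the factor $\langle\mathbf k_1\rangle+\langle\mathbf k_2\rangle-\langle\mathbf k_3\rangle-\langle\mathbf m\rangle=0$. Hence
$$
\sum_{\mathbf m}\big(\langle\mathbf m\rangle-1\big)\|U_{\mathbf m}\|^2
$$
is conserved up to $O(h^{W-1})$. It equals $-\mathcal N_\phi(\Lambda)$ initially. At $s=S$ the channel $\mathbf m=0$ contributes $-\mathcal N_\phi(\Lambda_+)$, which gives (7).

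*The leading order.* By the third counting property and $\epsilon\le h^2$, every inelastic wave is $O(\epsilon^{2n}h)$ unless $p=2n$ and $r=0$. An outgoing wave of this exceptional kind lies in a leading channel $\mathbf m$. Its source involves only terms of order $p=|\mathbf k|$ in channels $\pm\mathbf k$ with $\mathbf k\prec\mathbf m$. For $|\mathbf k|\ge2$ these channels are closed, so no power of $h$ is lost.

At order $h^0$ and fixed $j$, Eq. (9) for these terms is exactly the recursion (4), multiplied by a monomial in $g_i(s)$ and $\bar g_i(s)$. Therefore, uniformly,
$$
|w_{\mathbf m}|=\epsilon^{2n}\Big[|r_{\mathbf m}|\prod_i|g_i(S-|\xi|/v_{\mathbf m})|^{|m_i|}+O(h)\Big].
$$
Summing the square over both half-lines gives the factor $2v_{\mathbf m}/h=4\sin q_{\mathbf m}/h$. Inserting this in (7) yields (8). ∎

Let us discuss the consequences. For a single incident mode, every open channel has $\langle\mathbf m\rangle\ge1$. By (7), *one mode gives no decay at any order in $\epsilon$*. For $\Lambda\ge4$ its harmonics all lie above the band, so it gives no growth at any order either.

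For $n=1$ and two modes, (8) contains positive contributions from $2\omega_1$, $2\omega_2$ and $\omega_1+\omega_2$, and a negative one from $|\omega_1-\omega_2|$, whenever these frequencies lie in the band. The term of undetermined sign in [5] has been eliminated. When only the difference frequency is radiated, the result is decay, as observed numerically there.

For $n\ge2$ it remains to show that (8) does not vanish. Take two modes near opposite band edges,
$$
0<\omega_1-\Lambda<2-\frac\Lambda{2n},\qquad0<\Lambda+4-\omega_2<2-\frac\Lambda{2n}. \tag{11}
$$
There are then exactly two leading channels, $\mathbf m_-=(-n,n)$ and $\mathbf m_+=(n+1,1-n)$. Denote their amplitudes and wave numbers by $r_\pm$ and $q_\pm$. For $g_i=a_ig$, Eq. (8) reads
$$
\Lambda_+-\Lambda=\frac{4\epsilon^{4n}}{h\,\mathcal N_\phi'}\Big[|a_1|^{2n}|a_2|^{2n-2}\big(|a_1r_+|^2\sin q_+-|a_2r_-|^2\sin q_-\big)\int|g|^{4n}ds+O(h)\Big]. \tag{12}
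$$

**Theorem 2.** *Let $n\ge2$. For all but finitely many $\Lambda\in[4n-4,4n)$, both $r_+$ and $r_-$ are nonzero for almost every pair $(\omega_1,\omega_2)$ in (11). For nonzero $a_1,a_2$ and $g$, the breather then grows if $|a_1/a_2|$ is large and decays if it is small, at a rate of exact order $\epsilon^{4n}$.*

We continue the amplitudes to complex frequencies until the sum in (3) diverges. The residue at the resulting pole is a scattering amplitude of the homogeneous chain, with the breather tail acting as one more wave. This is a version of the familiar factorization of tree amplitudes at their poles.

*Proof.* Label the channel $a\mathbf e_2-b\mathbf e_1$ by $(a,b)$. We treat together the two cases
$$
(a_*,b_*,\varsigma)=(n,n,+1)\qquad\text{and}\qquad(a_*,b_*,\varsigma)=(n-1,n+1,-1).
$$
They correspond to $\mathbf m_-$ and $-\mathbf m_+$, and give $r_-$ and $\bar r_+$. A star subscript refers to $(a_*,b_*)$, and always $0\le a\le a_*$, $0\le b\le b_*$.

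*Complex frequencies.* For $|x|,|y|\ge1$ put
$$
\omega_2=c(\rho)-c(x),\quad\omega_1=c(\rho)-c(y),\quad T_{ab}=b\,c(y)-a\,c(x),\quad Z_{ab}=|x|^a|y|^b.
$$
Give $P_{ab}$ the index $e=a-b-1$ and $Q_{ab}$ the index $e=b-a-1$. In the products in (4), indices combine as $e_1+e_2-e_3$. Components with $e=0$ are called *principal*. The free Green function of a component has the root $z$, $|z|\le1$, given by
$$
c(z)=-e\,c(\rho)-T_{ab}\ \text{ for }P,\qquad c(z)=-e\,c(\rho)+T_{ab}\ \text{ for }Q. \tag{13}
$$

Start the recursion (4) from
$$
\Xi_{10}=(1+G\mathcal V)(x^j+x^{-j},0),\qquad\Xi_{01}=(1+G\mathcal V)(0,y^j+y^{-j}).
$$
Define $\zeta$, $|\zeta|\ge1$, by $c(\zeta)=\varsigma[c(\rho)-T_*]$. Let $\Xi^{\rm out}$ be $1+G(\nu_*)\mathcal V$ applied to $\zeta^j+\zeta^{-j}$, placed in the first component if $\varsigma=1$ and in the second if $\varsigma=-1$. We study
$$
\mathcal A=\sum_j\Xi^{\rm out}_j\cdot f_{*,j}.
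$$

Put $\gamma_*=1/(|\zeta|Z_*)$. Suppose that, for some $\gamma$ with $\rho\le\gamma\le\gamma_*$ and all $0<a+b<2n$,
$$
\begin{aligned}|z|Z_{ab}&<1&&\text{for principal components with }a+b\ge3,\\|z|&<\gamma Z_{ab}&&\text{for nonprincipal components.}\end{aligned} \tag{14}
$$
Then principal components are $O(Z_{ab}^{|j|})$, and the others are $O((\gamma Z_{ab})^{|j|})$.

This follows by induction. A product with nonzero index contains a nonprincipal factor, so the sources obey these bounds. By (14), $\mathcal M_0^{-1}$ preserves the bounds. Since $\mathcal V=O(\rho^{2|j|})$ is compact on the corresponding weighted space, $G$ also preserves them, unless the frequency is an eigenvalue. For $a+b=1$ the bounds follow directly from the starting values.

In particular, $f_*=O((\gamma Z_*)^{|j|})$, while $\Xi^{\rm out}=O(|\zeta|^{|j|})$. Call a point *admissible* if (14) holds with some $\gamma<\gamma_*$. At admissible points with $|x|,|y|,|\zeta|>1$, the sum $\mathcal A$ converges and is meromorphic in $(x,y)$. Its poles require one of the frequencies $\nu_{ab}$ to be real, and away from them it is also analytic in $\Lambda$.

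*Reduction to large $\Lambda$.* Let $\mathcal R$ be the part of the torus $|x|=|y|=1$ where $c(y)>1$ and $c(x)<-1$. Let $\mathcal R_+\subset\mathcal R$ be the part where ${\rm Im}\,x<0<{\rm Im}\,y$. It contains the region (11), with $x=e^{-iq_2}$ and $y=e^{iq_1}$.

On $\mathcal R_+$ we have $a+b<T_{ab}<2(a+b)$, which gives the first condition in (14). For a nonprincipal component, $|c(z)|\ge|e|c(\rho)-T_{ab}$. This exceeds $c(\rho)-T_*$. It also exceeds $2$, because $c(\rho)\ge4n-2$ and $e$ is even when $a+b=2n-1$. Since $-2<c(\rho)-T_*<c(\rho)$, both $|z|$ and $\rho$ are less than $1/|\zeta|$. Thus $\mathcal R_+$ is admissible for every $\Lambda\ge4n-4$. In the same way, all of $\mathcal R$ is admissible for large $\Lambda$.

Near $\mathcal R_+$, on the side $|x|,|y|>1$, all frequencies have positive imaginary part, so $\mathcal A$ is holomorphic. By (3), its boundary values on (11) are nonzero multiples of $r_-$ or $\bar r_+$. They are real-analytic wherever the finitely many $\nu_{ab}$ avoid $\Sigma$.

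If the amplitude vanishes on a set of positive measure, it therefore vanishes on an open set, and $\mathcal A$ vanishes identically for that $\Lambda$. If this happens for infinitely many $\Lambda$ in the window, analyticity on $[4n-4,\infty)$ makes $\mathcal A$ vanish identically for all large $\Lambda$. We show that this is impossible.

*Reaching a pole.* Let $\rho$ be small. Choose $(x_0,y_0)=(-e^{i\chi_2},e^{i\chi_1})\in\mathcal R$ on the arc
$$
a_*\chi_2+b_*\chi_1=0\ \ (n\text{ even}),\qquad a_*\chi_2+b_*\chi_1=\pi\ \ (n\text{ odd}).
$$
The arc is nonempty, since it contains $\chi_1=\chi_2=0$ or $\pi/2n$, respectively. On it, $x_0^{a_*}y_0^{b_*}=\varsigma$. Each $T_{ab}=2a\cos\chi_2+2b\cos\chi_1$ with $a+b>0$ is strictly concave along the arc. We choose the point so that none of them is stationary there.

Keep $\arg x=\arg x_0$, take $\arg y$ near $\arg y_0$, and move outward by setting
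$$
\log|x|=-\kappa\,{\rm Re}\,c(x),\qquad\log|y|=\kappa\,{\rm Re}\,c(y),\qquad0\le\kappa=O(\rho).
$$
With $\hat T={\rm Re}\,T$, we have $\log Z_{ab}=\kappa\hat T_{ab}$ and ${\rm Im}\,T_{ab}=O(\rho)$. For nonprincipal components, (13) gives
$$
\log(|z|/\rho)\le\rho\hat T_{ab}+\tfrac12\rho^2\hat T_{ab}^2+O(\rho^3).
$$
Also $\rho\zeta=\varsigma[1-\rho T_*+O(\rho^3)]$. By the implicit function theorem, we can choose $\arg y=\arg y_0+O(\rho)$ and $\kappa=\kappa_*$ so that
$$
\rho\,\zeta\,x^{a_*}y^{b_*}=1, \tag{15}
$$
where $\kappa_*=\rho+\frac12\rho^2\hat T_*+O(\rho^3)$.

Fix this value of $\arg y$. As $\kappa$ increases from $0$ to $\kappa_*$, the number $\gamma_*$ decreases strictly to $\rho$. Along the way, for $0<a+b<2n$,
$$
\begin{aligned}\log\frac{\gamma_*Z_{ab}}{|z|}&\ge(\hat T_*-\hat T_{ab})\big[\rho-\kappa+\tfrac12\rho^2(\hat T_*+\hat T_{ab})\big]+O(\rho^3)\\&\ge\tfrac12\rho^2\hat T_{ab}(\hat T_*-\hat T_{ab})+O(\rho^3)>0.\end{aligned}
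$$
The first condition in (14) persists because $Z_{ab}=1+O(\rho)$.

Thus an open piece of the smooth complex curve (15) is reached through admissible points. Near this piece, $|x|,|y|,|\zeta|>1$ and the inequalities (14) hold with $\gamma=\rho$. By the choice of $(x_0,y_0)$, no frequency $\nu_{ab}$ with $a+b>0$ is constant along the curve. Shrinking the piece, we may assume that none is real on it.

*The residue.* Put $\mu=xy$ and $D=c(y)-c(x)$. Near this piece, for $j\to+\infty$,
$$
\begin{aligned}P_{l+1,l}&\simeq X_l(x\mu^l)^j,&Q_{l,l+1}&\simeq Y_l(y\mu^l)^j,\\P_{ll}&\simeq\phi_\infty\alpha_l(\rho\mu^l)^j,&Q_{l,l+2}&\simeq\phi_\infty\beta_l(\rho y^2\mu^l)^j.\end{aligned}
$$
The errors are locally uniformly smaller than the displayed exponentials by a factor $\vartheta^j$ with $\vartheta<1$.

This again follows by induction. In principal components, products with a nonprincipal factor are negligible. In the others, products with two such factors are negligible, and the index rule leaves only the four families shown. By the strict inequalities (14), the free Green function maps a leading exponential $Z^j$ to $Z^j/[c(z)-c(Z)]$, up to a smaller error.

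Write $X=\sum X_l\tau^l$, and likewise $Y,\alpha,\beta$, and let $[\,\cdot\,]_l$ denote the coefficient of $\tau^l$. Then $X_0=Y_0=\alpha_0=1$, and
$$
\begin{aligned}
\big(c(x)-lD-c(x\mu^l)\big)X_l&=[\tau X^2Y]_l,\\
\big(c(y)+lD-c(y\mu^l)\big)Y_l&=[\tau Y^2X]_l,\\
\big(c(\rho)-lD-c(\rho\mu^l)\big)\alpha_l&=[2\tau XY\alpha+\tau^2X^2\beta]_l,\\
\big(2c(y)-c(\rho)+lD-c(\rho y^2\mu^l)\big)\beta_l&=[2\tau XY\beta+Y^2\alpha]_l .
\end{aligned} \tag{16}
$$
Let $R_-$ be the third right-hand side at $l=n$, and $R_+$ the fourth at $l=n-1$. The relevant component of $\Xi^{\rm out}$ is $\zeta^j+O(1)$, and the other is bounded. Summing a geometric series gives
$$
\mathcal A=\frac{2\phi_\infty R_\mp}{1-\rho\zeta x^{a_*}y^{b_*}}+O(1)\qquad(\varsigma=\pm1).
$$
It remains to show that $R_\mp$ does not vanish identically on our piece of the curve.

*The decay residue.* For $\varsigma=1$, Eq. (15) implies $nD=c(\rho)-c(\rho\mu^n)$. Since $D=(y-x)(1-\mu^{-1})\ne0$, our piece lies on the algebraic curve
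$$
y^2-E(\mu)y-\mu=0,\qquad E(\mu)=\tfrac1n(1+\mu^{-1}+\dots+\mu^{1-n})(\rho^{-1}-\rho\mu^n).
$$
This curve is irreducible. Otherwise its two roots $y$ would be Laurent polynomials in $\mu$ with product $-\mu$, hence monomials. Their sum $E$ would then have at most two terms, whereas it has $2n\ge4$.

We may therefore test the rational function $R_-$ on the branch
$$
\mu\to\infty,\qquad y\sim D\sim-\rho\mu^n/n,\qquad x=\mu/y.
$$
For $1\le l\le n-1$, the first and third coefficients on the left of (16), divided by $D$, tend to $-l$. The second ($l\ge1$) and the fourth ($l\ge0$), divided by $D$, tend to infinity.

Hence $D^lX_l$, $D^lY_l$, $D^l\alpha_l$ and $D^{l+1}\beta_l$ converge. To the orders needed, the generating functions of the limits satisfy $Y=1$, $\beta=0$, $dX/d\tau=-X^2$ and $d\alpha/d\tau=-2X\alpha$. So $X=(1+\tau)^{-1}$, $\alpha=(1+\tau)^{-2}$, and
$$
D^{n-1}R_-\to[2(1+\tau)^{-3}]_{n-1}=(-1)^{n-1}n(n+1)\ne0 .
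$$

*The growth residue.* For $\varsigma=-1$, $\mu$ is not constant on the arc. We can therefore also require $(x_0y_0)^l\ne1$ for $1\le l\le n-1$. The third coefficients in (16) with $1\le l\le n-1$, and the fourth with $0\le l\le n-2$, are then of exact order $1/\rho$. The corresponding $\alpha_l,\beta_l$ are $O(\rho)$. As $\rho\to0$, $R_+$ thus tends to the value of $[Y^2]_{n-1}$ at $(x_0,y_0)$.

This is a rational function on the curve $x^{n-1}y^{n+1}=-1$. On every component of that curve we can let $x\to\infty$. Then $D\sim-x$ and $|\mu|=|x|^{2/(n+1)}$. For $1\le l\le n-1$, the first coefficient in (16) divided by $D$ tends to infinity, and the second divided by $D$ tends to $l$.

After the same scaling, $X=1$ and $dY/d\tau=Y^2$, so that
$$
D^{n-1}[Y^2]_{n-1}\to[(1-\tau)^{-2}]_{n-1}=n\ne0.
$$
Thus $[Y^2]_{n-1}$ has only finitely many zeros on the arc, and we choose $(x_0,y_0)$ to avoid them. Then $R_+\ne0$ for small $\rho$.

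In both cases $\mathcal A$ is unbounded near a point of (15), so it does not vanish identically. The last assertion of the theorem follows from (12). ∎

To conclude, the disappearance of the lowest-order processes at $\Lambda=4C$ does not make a breather immune to weak phonons. The order of the rate passes through the values $4,8,12,\dots$ as $\Lambda$ crosses successive multiples of the bandwidth. Above the first threshold a single mode leaves the breather unchanged to all orders, while two modes from opposite ends of the band can drive it in either direction.

Some limits of these results should be noted. They concern generic frequencies and packets of length at most of order $\epsilon^{-1/2}$, so the change in one collision is small, and nothing is claimed for infinite times. For $\Lambda<3C$ the stability condition (S) is assumed, and for $\Lambda<4C$ we have not proved that the amplitudes are nonzero. We do not know whether the finite exceptional sets in Theorem 2 are empty. Extending (8) to times of order $\epsilon^{-4n}$, over which the breather would change appreciably, requires control of the long-time dynamics of the phonon field itself and remains open.

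---

[1] R. S. MacKay and S. Aubry, Nonlinearity **7**, 1623 (1994).

[2] S. Iubini, L. Chirondojan, G.-L. Oppo, A. Politi, and P. Politi, Phys. Rev. Lett. **122**, 084102 (2019).

[3] A. Politi, P. Politi, and S. Iubini, arXiv:2201.02529.

[4] M. Johansson and S. Aubry, Phys. Rev. E **61**, 5864 (2000).

[5] M. Johansson, Phys. Rev. E **63**, 037601 (2001).

[6] B. Rumpf, Europhys. Lett. **78**, 26001 (2007).

[7] D. Bambusi, Commun. Math. Phys. **324**, 515 (2013).

[8] M. Maeda and M. Yoneda, arXiv:2112.00998.

[9] S. Cuccagna and M. Maeda, arXiv:2111.02681.

[10] M. Williams, Commun. Partial Differ. Equ. **21**, 1829 (1996); M. Hernandez, arXiv:1207.3857.

[11] J. M. Manley and H. E. Rowe, Proc. IRE **44**, 904 (1956).

[12] M. I. Weinstein, SIAM J. Math. Anal. **16**, 472 (1985); E. W. Laedke, K. H. Spatschek, and S. K. Turitsyn, Phys. Rev. Lett. **73**, 1055 (1994).
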